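\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bd}{\mathbf d}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[Annihilator varieties for real classical groups]{On the annihilator variety of a Harish-Chandra module for real classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

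\begin{abstract}
Bai, Ma and Wang gave a combinatorial description of the annihilator variety of a simple highest weight module for a classical Lie algebra. We extend their theorem to all irreducible Harish-Chandra modules of linear real classical groups, with arbitrary infinitesimal character. Our row algorithm finds the nilpotent orbit, including the numeral of a very even orbit, from the Langlands parameter. In rank $n$ it uses $O(n^6)$ cross actions and Cayley transforms, and no Kazhdan--Lusztig--Vogan polynomial is computed. Applied to certain cohomologically induced modules, it also determines the associated variety, and hence the wave front set, of every irreducible representation of $\mathrm{Sp}(2n,\R)$, $\mathrm O(p,q)$, $\mathrm{Sp}(p,q)$ and $\mathrm{SO}^*(2n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a complex classical Lie algebra and $M$ a simple $U(\g)$-module. The \emph{annihilator variety} $V(\Ann M)\subseteq\g^*$ is the zero set of $\operatorname{gr}\Ann M$. By Joseph \cite{Jo85} it is the closure of one nilpotent orbit. When $M$ is a highest weight module, Bai--Ma--Wang \cite{BMW} computed this orbit from the highest weight by Robinson--Schensted insertion. A second proof was given in \cite{BJL}, and the exceptional types were treated in \cite{BGWX}.

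Through the Bernstein--Gelfand equivalence \cite{BG}, highest weight modules account for the representations of complex groups. Less is known for real groups. Insertion algorithms were found by Garfinkle \cite{Ga} and Trapa \cite{Tr} in type $A$, and by McGovern \cite{Mc1,Mc2} for $\mathrm{Sp}(p,q)$ and $\mathrm{SO}^*(2n)$. For $\mathrm{Sp}(2n,\R)$ and $\mathrm{SO}(p,q)$, Garfinkle Johnson has made tableau programs available, but we know of no published proof for them. Wave front sets of a large family of representations of classical groups are studied in \cite{JLLMZ}. The methods that apply to every representation need much more than one parameter. The method of Jackson and No\"el (see \cite{FJMN}) uses the $\tau$-invariants of a whole cell, and that of Adams--Vogan \cite{AV} uses the character formula of $M$. Both can have exponential size in the rank.

In this paper we give one algorithm, of polynomial length, for highest weight modules and for all linear real classical groups. It moves $M$ inside its cell and removes the rows of the attached Weyl group representation one after another. The individual moves are those of Vogan \cite{V79} and Garfinkle--Vogan \cite{GV}; see also \cite{GJ,MP}. Our contribution is a rule for choosing them.

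\subsection{The row algorithm}
Let $\g$ be $\mathfrak{gl}(n)$, $\mathfrak{sl}(n)$, $\mathfrak{so}(2n+1)$, $\mathfrak{sp}(2n)$ or $\mathfrak{so}(2n)$. Let $G$ be the group of real points of a connected reductive group with complexified Lie algebra $\g$. Let $M$ be an irreducible Harish-Chandra module of $G$, or a simple highest weight module. Translation off the walls preserves both the annihilator variety and the associated variety. So we assume throughout that the infinitesimal character $\lambda=\sum\lambda_i\varepsilon_i$ is regular, and we call an integral root $\alpha$ positive if $\langle\lambda,\alpha^\vee\rangle>0$.

Put $i$ and $j$ in one class if $\lambda_i-\lambda_j\in\Z$ or, outside type $A$, if $\lambda_i+\lambda_j\in\Z$. A class of size $r$ carries a \emph{factor} of the integral root system, of type $A_{r-1}$, $B_r$, $C_r$ or $D_r$; small ranks are allowed. Choose $e_1,\dots,e_r$ among the vectors $\pm\varepsilon_i$ of the class so that the simple roots of the factor are the $e_{i+1}-e_i$, together with $e_1$, $2e_1$ or $e_1+e_2$ in types $B$, $C$, $D$. Let $q$ be the number of minus signs used, over all classes.

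An \emph{elementary operation} on a parameter is a cross action, a Cayley transform or its inverse, or a test for membership in the $\tau$-invariant, for one simple integral root. These operations are explicit \cite{V81,AdC}. For highest weight modules they are multiplication by a simple reflection and the descent test.

To a factor of type $A$ we attach a partition $\nu$ (Lemma \ref{word}). To every other factor the row algorithm (Definition \ref{alg}) attaches a bipartition $(\bd,\bff)$. In type $D$ we order it so that $|\bd|\ge|\bff|$, and the algorithm also returns $\delta\in\Z/2$. Partitions are added row by row.

\begin{Thm}\label{main}
These data are obtained from the parameter of $M$ by $O(n^6)$ elementary operations, and $V(\Ann M)=\overline{\cO}_{\bp}$, where $\bp$ is as follows.
\begin{enumerate}
\item If $\g$ has type $A$, then $\bp$ is the sum of the partitions $\nu$.
\item Otherwise replace each $\nu$ by $([\nu_1,\nu_3,\dots],[\nu_2,\nu_4,\dots])$, and let $(\bd,\bff)$ be the sum of the bipartitions of all factors. Put $\eta=1,0,-1$ for $\g$ of type $B,C,D$ respectively. Then $\bp$ is obtained from
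\[
(2d_1+\eta,\ 2f_1-\eta,\ 2d_2+\eta,\ 2f_2-\eta,\ \dots)
\]
by replacing each strictly increasing adjacent pair by two copies of its mean.
\item Suppose that $\g$ has type $D$ and $\bp$ is very even. Then the numeral is I if and only if $q+\sum(\delta+r/2)$ is even, where the sum runs over the factors of type $D_r$.
\end{enumerate}
\end{Thm}

As in \cite{BMW}, the orbit with numeral I is the one induced from the standard $\mathfrak{gl}(n)$.

\begin{ex}
Let $G=\mathrm{Sp}(6,\R)$ and $\lambda=(1,2,3)$. Write a parameter without $\mathrm{GL}(2,\R)$ factors as $(c_0;c_1,c_2,c_3)$. Here $c_i=\pm$ means that $\pm i$ occurs in the Harish-Chandra parameter of a discrete series of $\mathrm{Sp}(2m,\R)$, while $c_i\in\{0,1\}$ stands for the character $|\cdot|^i\operatorname{sgn}^{i+c_i}$ of $\R^\times$. The entry $c_0$ is $m$ modulo $2$.

Start from $(0;+,+,c)$. The first round finds $d_1=1$, applies a Cayley transform to reach $(1;0,+,c)$, and finds $f_1=1$. A cross action then gives $(1;0,1,+)$ if $c=1$, and $(1;+,0,0)$ if $c=0$. The long simple root is in the $\tau$-invariant only in the first case. So the bipartitions are $([1],[1,1])$ and $([1,1],[1])$, and the orbits are $\cO_{[2,2,1,1]}$ and $\cO_{[2,2,2]}$.
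\end{ex}

\subsection{Associated varieties}
For a real group the associated variety $V(M)$ is a finer invariant. Let $G$ be $\mathrm{Sp}(2n,\R)$, $\mathrm{SO}(p,q)$, $\mathrm{Sp}(p,q)$ or $\mathrm{SO}^*(2n)$. Each component of $V(M)$ has a signed Young diagram of shape $\bp$. For any such diagram $Y$ we define in \S\ref{sec:av} a module $M_Y$ for a group of the same family, of rank at most $3n+1$. It is cohomologically induced from $M$ and characters of unitary groups, so its parameter is known.

\begin{Thm}[Theorem \ref{av}]\label{main2}
The variety $V(M)$ has a component with diagram $Y$ if and only if the partition attached to $M_Y$ by Theorem \ref{main} is $[3p_1,3p_2,\dots]$. All diagrams that occur can be listed with $O(n^2)$ runs of the algorithm per diagram.
\end{Thm}

For $\mathrm{SO}(p,q)$ the diagrams describe the components up to conjugation by $\mathrm O(p)\times\mathrm O(q)$. For $\mathrm O(p,q)$ and the other three families they determine $V(M)$, and hence the wave front set \cite{SV}. We do not compute the ideal $\Ann M$ itself, nor the multiplicities in the associated cycle.

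In \S\ref{sec:pre} we collect the known results that we use. In \S\ref{sec:type} we attach irreducible representations to the cells of parabolic subgroups, and in \S\ref{sec:moves} we describe the moves. Theorem \ref{main} is proved in \S\ref{sec:row} and Theorem \ref{main2} in \S\ref{sec:av}.

\section{Notation and preliminary results}\label{sec:pre}

\subsection{Weyl groups and $j$-induction}
Let $W_r$ be the group of signed permutations. It is generated by $s_i=(i,i+1)$ and the sign change $t$ of the first coordinate. Its subgroup $W'_r$ of type $D_r$ is generated by $u=ts_1t$ and the $s_i$. We write $\pi_\nu$ and $\pi_{(\bd,\bff)}$ for the irreducible representations of $S_r$ and $W_r$. The trivial one of $W_r$ is $\pi_{([r],\emptyset)}$. The restriction of $\pi_{(\bd,\bff)}$ to $S_r$ is the Littlewood--Richardson product of $\pi_\bd$ and $\pi_\bff$. We use the Pieri rules freely.

Let $W_{[\lambda]}$ be the integral Weyl group, $S$ its set of simple reflections, and $\sigma(M)$ the Goldie rank representation of $\Ann M$. This is a special representation of $W_{[\lambda]}$.

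\begin{Prop}[{\cite[Theorem 3.10]{Jo85}}]\label{joseph}
The open orbit of $V(\Ann M)$, with the trivial local system, has Springer representation $j_{W_{[\lambda]}}^W\sigma(M)$.
\end{Prop}

\begin{Prop}[{see \cite[\S3]{BMW}}]\label{jind}
The $j$-induction is transitive and has the following properties.
\begin{enumerate}
\item From $S_a\times S_b$ to $S_{a+b}$, and from $W_a\times W_b$ to $W_{a+b}$, it adds the labels.
\item $j_{S_r}^{W_r}\pi_\nu=\pi_{([\nu_1,\nu_3,\dots],[\nu_2,\nu_4,\dots])}$.
\item Let a special representation $\sigma$ of $W'_r$ occur in $\pi_{(\bd,\bff)}$, with $|\bd|\ge|\bff|$. Then $j_{W'_r}^{W_r}\sigma=\pi_{(\bd,\bff)}$. If $|\bd|=|\bff|$, then $\bd=\bff$, and $\sigma$ is the $j$-induction of $\pi_{\bd\cup\bd}$ from exactly one of $S_r$ and $tS_rt$. Here $\cup$ is the union of rows.
\end{enumerate}
\end{Prop}

\subsection{Wall-crossing functors}
Let $X$ be the finite set of simple modules in the block of $M$. Each $x\in X$ has a length $\ell(x)$, a standard module $I(x)$, a $\tau$-invariant $\tau(x)\subseteq S$, and a Cartan involution $\theta_x$ of the integral roots.

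We write $x\to_s y$ if $y$ is the cross action of a complex ascent $s$ on $x$, or a Cayley transform of $x$ by a noncompact imaginary $s$. Then $\ell(y)=\ell(x)+1$, and $\theta_x$ equals $s\theta_ys$ or $s\theta_y$ respectively. We call $x$ and $y$ \emph{neighbours}. In category $\cO$ we identify $X$ with $W_{[\lambda]}$, starting from the antidominant weight. There $\tau$ is the right descent set, and $x\to_sxs$ when $xs>x$.

The group $W_{[\lambda]}$ acts on $\C X$ by coherent continuation. Put $\mu(x,y)=\dim\Ext^1(x,y)$. We use the following results.

\begin{enumerate}
\item[(V1)] For $s\in S$ there is an exact self-adjoint functor $\Theta_s$ acting on $\C X$ as $1+s$. If $s\in\tau(x)$, then $\Theta_sx=0$. Otherwise $\Theta_sx$ has a filtration with subquotients $x$, $U_sx$, $x$, where
\[
U_sx=\bigoplus_{s\in\tau(y)}y^{\oplus\mu(x,y)}.
\]
Moreover $\mu(x,y)=\mu(y,x)$ if $\tau(x)\ne\tau(y)$.
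\item[(V2)] The summands of $U_sx$ are the $y$ with $x\to_sy$, together with some $y$ for which $\ell(x)-\ell(y)$ is positive and odd. These data form a $W_{[\lambda]}$-graph.
\item[(V3)] We have $x=I(x)+\sum_{\ell(y)<\ell(x)}c_{y,x}I(y)$ in $\C X$. If $\ell(y)=\ell(x)-1$, then $c_{y,x}\le0$, and $c_{y,x}=-\mu(x,y)$ when $\tau(x)\neq\tau(y)$. The vector $sI(y)$ is a combination of $I(y)$, $I(s\times y)$ and the $I(z)$ with $y\to_sz$.
\item[(V4)] For $w\in W_{[\lambda]}$ there is an exact functor $\Theta_w$, biadjoint to $\Theta_{w^{-1}}$, acting as the Kazhdan--Lusztig basis element of $w$ in $\C W_{[\lambda]}$. It is a summand of the product of the $\Theta_s$ along a reduced expression of $w$.
\item[(V5)] The Bernstein degree of the coherent family through $x$ is a polynomial which is positive at $\lambda$ and proportional to the Goldie rank polynomial of $\Ann x$. On the cell of $x$, these polynomials give an equivariant map from the cell module onto $\sigma(x)$.
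\end{enumerate}

For (V1)--(V3) see \cite[Chapters 7--9]{V81}, \cite{V82,V83,LV,KL}, and \cite{ABV,BB} for arbitrary infinitesimal character. For (V4) see \cite{BG}, and for (V5) see \cite{Jo80,Ki,Ch}.

\section{Cells and their types}\label{sec:type}

Fix a factor, with reflections $t,u,s_i$ defined by its vectors $e_i$. From now on ``type $B$'' covers factors of types $B$ and $C$.

In type $D$ we enlarge $X$ to $X\sqcup tX$, the natural basis of $\operatorname{Ind}_{W'_r}^{W_r}\C X$. Thus $t$ permutes the basis, and $\tau(tx)$ is $\tau(x)$ with $u$ and $s_1$ exchanged. In both types $W_r$ now acts.

Let $J$ be a subset of $S$ or of $\{t,s_1,\dots,s_{r-1}\}$, and let $W_J$ be the group it generates. Let $\cP_J\subseteq\R W_J$ be the cone spanned by the $\Theta_w$ with $w\in W_J\cap W_{[\lambda]}$. In type $D$, when $t\in J$, include also the $t\Theta_w$. This cone is closed under products and acts by nonnegative matrices. It contains $1+s$ for $s\in J$. It also contains the symmetrizer $e_I$ of $W_I$ whenever $I$ is another such set and $W_I\subseteq W_J$.

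Let $Z_J(x)$ be the set of basis elements occurring in $\cP_Jx$. The \emph{$J$-cell} $C$ of $x$ consists of the $y$ with $Z_J(y)=Z_J(x)$. Then $\C C$ is a quotient of the $W_J$-module $\C Z_J(x)$.

For a nonnegative vector $v$, let $|v|$ be the sum of its coordinates and $|v|_C$ the sum over $C$. There is a constant $\kappa$ such that
\begin{equation}\label{mass}
|ax|\le\kappa\,|ax|_C\qquad(a\in\cP_J).
\end{equation}
Indeed, the cone has finitely many generators. If $y$ is a simple quotient of $\Theta_wx$, then $x$ embeds in $\Theta_{w^{-1}}y$, so $y\in C$.

Put $A_J=1+\sum_{s\in J}(1+s)$. It is positive definite for any invariant inner product, so it is diagonalizable with positive eigenvalues. Every element of $Z_J(x)$ occurs in some $A_J^kx$. By Perron--Frobenius, the largest eigenvalue of $A_J$ on $\C C$ is simple.

\begin{Def}
The \emph{$W_J$-type} $\sigma_J(x)$ is the irreducible summand of $\C C$ in which this eigenvalue occurs.
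\end{Def}

This use of Perron--Frobenius theory is due to Kildetoft--Mazorchuk \cite{KM}; see also \cite{Lu}. Let $\phi_J:\C Z_J(x)\to\sigma_J(x)$ be the projection. The positive left eigenvector of $A_J$ on $\C C$ factors through $\phi_J$. Therefore
\begin{equation}\label{pos}
v\ge0\ \text{ and }\ |v|_C>0\quad\Longrightarrow\quad\phi_J(v)\ne0 .
\end{equation}
The map in (V5) does not kill the positive right eigenvector. Hence $\sigma_S(x)=\sigma(x)$.

\begin{Lem}\label{res}
Suppose that $W_I\subseteq W_J$.
\begin{enumerate}
\item $\sigma_I(x)$ occurs in the restriction of $\sigma_J(x)$.
\item If $\C Z_J(x)$ has a nonzero $W_I$-fixed vector, then so does $\sigma_J(x)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(2) We have $e_Iy\ne0$ for some $y\in Z_J(x)$. So $e_Iax\ne0$ for some $a\in\cP_J$. By \eqref{mass} and \eqref{pos}, $\phi_J(e_Iax)\neq0$.

(1) Let $C'$ be the $I$-cell of $x$, let $A=A_I$, and let $\rho$ be its largest eigenvalue on $\C C'$. By \eqref{mass}, $|A^kx|=O(\rho^k)$. So $P=\lim\rho^{-k}A^k$ exists on $\C Z_I(x)$. It is a nonnegative matrix and projects onto the $\rho$-eigenspace.

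Write $z=Px=z'+z''$, where $z'$ is supported on $C'$ and $z''$ on $L=Z_I(x)\setminus C'$. All coordinates of $z'$ in $C'$ are positive. We have $Az'=\rho z'+b$, with $b\ge0$ supported on $L$. Then $b=(\rho-A)z''$, so $Pb=0$. Every $y\in L$ occurs in some $A^kb$, and hence $Py=0$.

Thus $\rho$ is a simple eigenvalue on $\C Z_I(x)$, and $z$ generates a copy of $\sigma_I(x)$. Finally $\phi_J(z)\ne0$ by \eqref{pos}.
\end{proof}

If $I$ and $J$ are disjoint and commute, part (1) gives $\sigma_{I\cup J}(x)=\sigma_I(x)\otimes\sigma_J(x)$. Consequently
\begin{equation}\label{comm}
\sigma_I\text{ is constant on $J$-cells.}
\end{equation}
Note also that for $s\in S$ we have $s\in\tau(x)$ exactly when $\sigma_{\{s\}}(x)$ is the sign character.

\section{Words and moves}\label{sec:moves}

\subsection{Moves of rank two}
Let $s,s'\in S$ be noncommuting, with $s'\in\tau(x)$ and $s\notin\tau(x)$. By \cite{V79}, $U_sx$ has a summand $y$ with $s'\notin\tau(y)$, and it is unique and of multiplicity one if $ss'$ has order $3$. Then $x$ occurs in $U_{s'}y$. So $x$ and $y$ lie in one $\{s,s'\}$-cell, and they are neighbours by (V2).

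If the order is $3$, we call $y$ the \emph{partner} of $x$ for $\{s,s'\}$, and the passage to $y$ a \emph{Knuth move}. For $\{t,s_1\}$ in type $B$, the passage to any such $y$ is a \emph{$B$-move}. In type $D$ we also allow the \emph{$t$-move} $x\mapsto tx$.

\subsection{Words}
The \emph{shape} of $x$ on an interval $[a,b]$ is the partition labelling its type for the symmetric group $S_{[a,b]}$. By Lemma \ref{res}, the shape on $[i,b]$ is the shape on $[i+1,b]$ plus one box. Let $r_i$ be the row of that box. We call $r_a\cdots r_b$ the \emph{word} of $x$ on $[a,b]$. Every suffix of it contains at least as many letters $j$ as letters $j+1$; call such words \emph{admissible}. The interval is a \emph{row} of $x$ if the shape has one row, that is, if $s_i\notin\tau(x)$ for $a\le i<b$.

\begin{Lem}\label{word}
Let $x$ have shape $\nu$ on an interval of length $N$.
\begin{enumerate}
\item Taking words is a bijection from the $S_{[a,b]}$-cell of $x$ to the admissible words of content $\nu$. We have $s_i\in\tau(x)$ if and only if $r_i>r_{i+1}$. A Knuth move for $\{s_i,s_{i+1}\}$ permutes $r_i,r_{i+1},r_{i+2}$.
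\item With $O(N^4)$ elementary operations one can find the word of $x$, and reach by Knuth moves any prescribed admissible word of content $\nu$.
\end{enumerate}
\end{Lem}
\begin{proof}
Nguyen \cite{Ng} proved that a strongly connected $W$-graph of type $A$ is a Kazhdan--Lusztig left cell, provided that it is bipartite and has nonnegative integer weights, symmetric on pairs with incomparable $\tau$-invariants. This applies by (V1) and (V2). Now (1) is the usual description of left cells by standard tableaux and dual Knuth relations \cite{KL}, with the interval read from right to left.

Two known tableaux of one shape are joined by $O(N^2)$ such relations, supplied by Schensted insertion. Suppose the word on $[i+1,b]$ is known. For each removable corner of its shape, use Knuth moves on $[i+1,b]$ to make $r_{i+1}$ the row of that corner, and test whether $s_i\in\tau$. These moves do not change $r_i$. Addable and removable corners alternate, so the tests determine $r_i$. There are $O(N^2)$ tests in all.
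\end{proof}

We refer to (2) as \emph{arranging} the word. In particular, we can arrange that the first $\nu_1$ places, or the last $\nu_1$ places, form a row. By \eqref{comm}, a move inside a $W_j$-cell leaves $r_i$ unchanged for $i>j$.

\begin{Lem}\label{first}
In type $B$, let $x$ have $W_N$-type $(\bd,\bff)$, where $\bff$ has at most one row. If $t\in\tau(x)$, then the word of $x$ on $[1,N]$ begins with $1$.
\end{Lem}
\begin{proof}
If $r_1\ge2$, then Knuth moves on $[2,N]$ achieve $r_2=r_1-1$, and they keep $t$ in $\tau$. The $W_2$-type is then $(\emptyset,[1,1])$, contrary to Lemma \ref{res}.
\end{proof}

\subsection{Type $B_3$}
In the next lemma $\tau$ means $\tau\cap\{t,s_1,s_2\}$.

\begin{Lem}\label{B3}
In type $B$, let $x$ have $W_3$-type $(\bd,\bff)$, where $\bff$ has at most one row, and let $\tau(x)=\{s_1\}$. Then at most nine $B$-moves and Knuth moves on $[1,3]$ lead to an element with $\tau=\{t\}$ or $\tau=\{s_1,s_2\}$.
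\end{Lem}
\begin{proof}
A $B$-move applies to $x$, so its $W_2$-type is $([1],[1])$. Hence its $W_3$-type is $([2],[1])$, $([1],[2])$ or $([1,1],[1])$.

Draw an arrow $y\Rightarrow z$ in the $W_3$-cell if $z$ occurs in some $U_sy$. By (V4), any two elements are joined by a directed path of length at most nine. An arrow between incomparable $\tau$-invariants is a Knuth move or a $B$-move, since \eqref{comm} excludes commuting pairs.

No $\tau$-invariant in the cell is empty or contains $\{t,s_1\}$. By Lemma \ref{res}, $\{s_2\}$ occurs only for the type $([2],[1])$, and for that type neither $\{t,s_2\}$ nor $\{s_1,s_2\}$ occurs. So every other arrow starts at $\{t\}$ or ends at $\{s_1,s_2\}$.

The first two types contain the trivial character of $S_3$ and not the sign. Then $\{t\}$ occurs in the cell and $\{s_1,s_2\}$ does not. Take a shortest path from $x$ to an element with $\tau=\{t\}$. The third type contains the sign and not the trivial character. Then $\{s_1,s_2\}$ occurs and $\{t\}$ does not. Take a shortest path from such an element to $x$, and reverse it.
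\end{proof}

\subsection{Type $D_4$}
We first record the analogue of \cite[Theorem 4.2]{KL}.

\begin{Lem}\label{transport}
Let $ss'$ have order $3$. Let $x\neq y$ both have $s'\in\tau$ and $s\notin\tau$, and let $x',y'$ be their partners. Then $\mu(x,y)=\mu(x',y')$.
\end{Lem}
\begin{proof}
Uniqueness of partners gives $\mu(x,y')=0$. Also $\Ext^*(\Theta_sx,y')=\Ext^*(x,\Theta_sy')=0$. The filtration in (V1) therefore gives $\Ext^2(x,y')\cong\Ext^1(U_sx,y')$. In the same way $\Ext^2(x,y')\cong\Ext^1(x,U_{s'}y')$. The two dimensions are $\mu(x',y')+m$ and $\mu(x,y)+m$, where $m=\sum_{s,s'\in\tau(z)}\mu(x,z)\mu(z,y')$.
\end{proof}

Now put $c=s_2$ and $E=\{u,s_1,s_3\}$. In this subsection $\tau$-invariants and cells refer to $E\cup\{c\}$, and $i,j,k$ denote the elements of $E$ in some order. We consider cells with the property
\begin{equation}\label{H}
\text{no $\tau$-invariant contains $c$ and two elements of $E$.}
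\end{equation}

\begin{Lem}\label{leaf}
Under \eqref{H}, an element with $\tau=E$ has no partner with $\tau=\{c,i\}$.
\end{Lem}
\begin{proof}
Such a partner would be the one for both $\{c,j\}$ and $\{c,k\}$. The partner for $\{c,i\}$ is a different element. By uniqueness its $\tau$-invariant contains $c,j,k$.
\end{proof}

The next lemma shows that the Garfinkle--Vogan operation \cite{GV} can be carried out by elementary operations. We call the passage from $x$ to $y$ a \emph{$D$-move}.

\begin{Lem}\label{D4}
Let $x,x'$ be partners in a cell satisfying \eqref{H}, with $\tau(x)=\{c\}$ and $\tau(x')=E$. Then, for some ordering of $E$, there are partners $y,y'$ with $\tau(y)=\{c,i\}$ and $\tau(y')=\{i,j\}$ such that $x\to_iy$ or $y'\to_kx'$. Every such $y$ lies in the cell of $x$.
\end{Lem}
\begin{proof}
For such a pair, Lemma \ref{transport} gives $\mu(x,y)=\mu(x',y')\ne0$. So $y$ occurs in $U_ix$ and $x'$ occurs in $U_ky'$. This proves the last assertion.

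The cell is larger than $\{x,x'\}$. Otherwise $\Theta_{s_1s_2s_1}$ would act by zero on it, and $\Theta_{us_1s_3}$ would not. Positivity forbids this, since both elements lie in the unique two-sided cell of $W'_4$ with $a$-value $3$.

By \eqref{H}, the only summand of $U_cx'$ in the cell is $x$. So for some $i$ the cell contains an element $y_i$ with $\tau(y_i)=\{c,i\}$ and $\mu(x,y_i)\ne0$. Let $y_{ij}$ be its partner for $\{c,j\}$. Then $i\in\tau(y_{ij})$, since otherwise $y_i$ and $y_{ij}$ would lie in one $\{i,j\}$-cell, contrary to Lemma \ref{res}. By Lemma \ref{leaf}, $\tau(y_{ij})=\{i,j\}$. By Lemma \ref{transport}, $\mu(x',y_{ij})\ne0$. The partner of $y_{ij}$ for $\{c,i\}$ differs from $y_i$, so it has $\tau=\{c,j\}$, and it can serve as $y_j$. Thus we have such elements $y_i,y_{ij}$ for all $i\ne j$.

Suppose that neither $x\to_iy_i$ nor $y_{ij}\to_kx'$ ever holds. By (V2),
\[
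\ell(x')+1\le\ell(y_{ij})\le\ell(y_i)+1\le\ell(x)\le\ell(x')+1 .
\]
So $\ell(y_i)=\ell(x')$ and $y_i\to_jy_{ij}$. By (V2) and (V3), the coefficient of $I(x')$ in $(1+j)y_i=2y_i+U_jy_i$ is negative. The term $(1+j)I(y_i)$ does not contribute to it, because $j\times y_i$ is either longer than $x'$ or has $j$ noncompact imaginary. Hence there is $z_{ij}$ with $z_{ij}\to_jx'$ and $c_{z_{ij},y_i}\ne0$.

We have $c\notin\tau(z_{ij})$. Otherwise $z_{ij}$ would be the partner $x$ of $x'$, which has the wrong length. So (V2) and (V3) give $z_{ij}\to_cy_i$. In category $\cO$ this says $x'j=y_ic=x'k$, which is absurd.

For a real group it says that $z_{ij}$ and $z_{ik}$ have the same Cartan involution. Put $\theta=\theta_{x'}$. Then one of $j\theta j$, $j\theta$ equals one of $k\theta k$, $k\theta$. Clearly $j\theta\ne k\theta$, and determinants exclude the mixed cases. So the simple roots $\alpha_j,\alpha_k$ are complex, and $\theta$ commutes with $jk$. This forces $\theta\alpha_j=\pm\alpha_k$. By symmetry also $\theta\alpha_j=\pm\alpha_i$, a contradiction.
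\end{proof}

\section{The annihilator varieties for classical types}\label{sec:row}

We call $x$ \emph{$m$-trivial} if its $W_m$-type is trivial. For $m\ge1$ this means, in type $B$, that $[1,m]$ is a row and $t\notin\tau(x)$. In type $D$ it means that $[1,m]$ is a row of both $x$ and $tx$. A \emph{step} consists of a bounded number of elementary operations and applications of Lemma \ref{word}(2).

\subsection{Types with two rows}
Suppose that $[1,k]$ is a row of $x$. Its $W_k$-type is then of the form $([a],[b])$, and all shapes on $[1,k]$ in its $W_k$-cell have the form $[k-h,h]$.

\begin{Prop}[Splitting]\label{split}
In $O(k)$ steps inside the $W_k$-cell, one finds $a$ and an $a$-trivial element.
\end{Prop}
\begin{proof}
While $k-2h\ge2$, arrange that the word begins with $11$. In type $B$, apply a $B$-move if $t\in\tau(x)$. In type $D$, apply the $t$-move if the word of $tx$ begins with $2$. Either move turns $11$ into $21$ and raises $h$ by one. If the move is not available, stop.

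At the end arrange the word $1^{k-2h}2^h1^h$. By Pieri's rule, $a\le k-h$. So if $x$ is $(k-h)$-trivial, then $a=k-h$ and we are done.

This holds if $k-2h\ge2$, by the stopping rule, because the last arrangement can be made on $[2,k]$. It holds in type $D$ when $k-2h\le1$: the words of $x$ and $tx$ can differ only if $k=2h$, and then the latter begins with $1$. It holds in type $B$ when $k=2h$, by Lemma \ref{first}.

There remains type $B$ with $k=2h+1$ and $t\in\tau(x)$. Apply Lemma \ref{res} to $W_1\times S_{[2,k]}$. It shows that $[h,h]$ occurs in the product of $[a]$ and $[b-1]$, so $a\le h$. The element with word $2^h1^{h+1}$ is $h$-trivial by Lemma \ref{first}. Hence $a=h$.
\end{proof}

\subsection{Types with three rows}
Suppose that $x$ has $W_N$-type $([a_1,a_2],[b])$, where zero parts are allowed. All shapes on $[1,N]$ in its $W_N$-cell have at most three rows. In type $D$, property \eqref{H} holds, because this representation does not contain the sign character of $S_4$, $tS_4t$ or $W'_3$.

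\begin{Prop}[Raising]\label{raise}
In $O(N^2)$ steps inside the $W_N$-cell, one reaches an element whose shape on $[1,N]$ has first row $a_1+b$. The numbers $a_1,a_2,b$ need not be known in advance.
\end{Prop}
\begin{proof}
\emph{First phase.} We reach a shape $\nu$ with $\nu_2\le a_2$.

We work on $[1,N']$, where $N'=N-3g$ and the last $3g$ places form $g$ consecutive intervals of shape $[1,1,1]$. Initially $g=0$. By Lemma \ref{res} and Pieri's rule, the $W_{N'}$-type is $([a_1-g,a_2-g],[b-g])$. Likewise the shape on $[1,N]$ is the shape on $[1,N']$ plus $[g,g,g]$.

If the shape on $[1,N']$ has three rows, arrange that its word ends in $321$, and increase $g$. Otherwise let the shape be $[N'-h,h]$. If $h=0$, the phase ends. For $h\ge1$ we show that one step either produces a third row, or decreases $h$, or proves $h\le a_2-g$ and so ends the phase.

\emph{Type $B$, $N'=2h$.} Arrange that the word begins with $21$, and apply a $B$-move. By Lemma \ref{first} and admissibility, the new word begins with $11$ or $13$, as required.

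\emph{Type $B$, $N'>2h$.} Arrange a word $211\omega$; then $t\notin\tau(x)$. Inspect the elements reached by at most nine $B$-moves and Knuth moves on $[1,3]$. Suppose that none has a third row or a smaller $h$. A Knuth move exchanges $211\omega$ and $121\omega$. By our supposition and Lemma \ref{first}, so does a $B$-move. Then all these elements have exactly one of $s_1,s_2$ in $\tau$, contrary to Lemma \ref{B3}.

\emph{Type $D$.} Arrange that the word begins with $21$ if $h=1$, and with $2211$ if $h\ge2$. If the word of $tx$ begins with $1$ or $3$, apply the $t$-move. Otherwise $x$ and $tx$ have the same word.

If $h=1$, then $u,s_1\in\tau(x)$. So the $W_2$-type is $([1,1],\emptyset)$, and $a_2-g\ge1$. If $h\ge2$, let $x'$ be the partner of $x$ for $\{s_2,s_3\}$. The words of $x'$ and $tx'$ both begin with $2121$. Thus $x,x'$ are as in Lemma \ref{D4}. A $D$-move gives $y$ such that $y$ or $ty$ has three rows.

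For each $g$ there are $O(N)$ steps, so the phase has $O(N^2)$ steps.

\emph{Second phase.} While $\nu_3>0$, we increase $\nu_1$ without increasing $\nu_2$.

In type $B$, arrange that the word on $[1,N]$ begins with $32$, and apply a $B$-move. The new first letter is $1$, which suffices.

In type $D$, arrange that the word begins with $321$, and with $3211$ if $\nu_1>\nu_2$. We claim that the word of $tx$ begins with $1$. It cannot begin with $3$, for then $u,s_1,s_2\in\tau(x)$. If it begins with $2$, then $\nu_1>\nu_2$ by admissibility. Let $x'$ be the partner of $x$ for $\{s_2,s_3\}$. The words of $x'$ and $tx'$ begin with $3121$ and $2121$. So in $D_4$ we have $\tau(x')=E$ and $\tau(x)=\{c,s_1\}$, contrary to Lemma \ref{leaf}. This proves the claim, and we apply the $t$-move.

At the end $\nu_3=0$ and $\nu_2\le a_2$, so $\nu_1\ge a_1+b$. Pieri's rule gives equality.
\end{proof}

\subsection{Reduction to three rows}

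\begin{Lem}\label{detect}
Let $x$ have $W_r$-type $(\bd,\bff)$ and be $m$-trivial. Suppose that $R=[m+1,N]$ is a row of $x$, and that its length is the first part of the shape of $x$ on $[m+1,r]$. Then the $W_N$-module generated by $x$ has a constituent $(\bd',\bff')$ with $d'_1\ge m$ and $f'_1=f_1$. If $m=0$, it also has a constituent with $d'_1=d_1$.
\end{Lem}
\begin{proof}
Let $e$ be the symmetrizer of $W_m\times S_R$, and let $v$ be the projection of $ex$ to $\pi_{(\bd,\bff)}$. It is nonzero by \eqref{pos}. By Lemma \ref{res}(2), the $S_{[m+1,r]}$-module generated by $x$ has no nonzero vector fixed by a symmetric group on $|R|+1$ letters. The same holds for the module generated by $v$. Hence
\begin{equation}\label{kill}
v+\sum_{i\in R}(i\,j)v=0\qquad(N<j\le r).
\end{equation}

Write $v=\sum_Bv_B$, where the $i$-th sign change acts on $v_B$ by $-1$ exactly when $i\in B$. Only sets $B$ disjoint from $[1,m]$ occur. The eigenspace of $B$ is $\pi_\bd\otimes\pi_\bff$ as a module for $S_{B^c}\times S_B$.

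Choose $B$ with $v_B\ne0$ and $b=|B\cap R|$ maximal. For $j\in B\setminus R$, take the $B$-component of \eqref{kill}. The terms with $i\notin B$ vanish by maximality, so
\[
v_B+\sum_{i\in B\cap R}(i\,j)v_B=0 .
\]
Also $v_B$ is fixed by $S_{B\cap R}$. By Schur--Weyl duality we obtain a nonzero vector of weight $(b,1,\dots,1)$ in the irreducible $\mathfrak{gl}$-module of highest weight $\bff$, killed by all $E_{1j}$ with $j>1$. Such vectors lie in the Levi submodule generated by the highest weight vector. Therefore $b=f_1$.

Project $v$ to the character of the first $N$ sign changes given by $B\cap R$. The result is nonzero, lies in $\C W_Nv$, and is fixed by $S_m\times S_{B\cap R}$. This gives the first constituent. When $m=0$, the same argument applied to $B^c$ gives the second.
\end{proof}

\subsection{The row algorithm}

\begin{Def}\label{alg}
Consider a factor of type $B$, $C$ or $D$. Start with $x=M$, with $r$ its rank, and with $i=1$. While $r>0$, do the following.
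\begin{enumerate}
\item Arrange the word on $[1,r]$ so that $[1,k]$ is a row, with $k$ as large as possible.
\item Apply splitting on $[1,k]$. Let $d_i$ be the number $a$ that it returns.
\item Arrange the word on $[d_i+1,r]$ so that $[d_i+1,N]$ is a row, with $N$ as large as possible.
\item Apply raising on $[1,N]$. Define $f_i$ so that the first row of the resulting shape is $d_i+f_i$.
\item Arrange the word on $[1,r]$ so that its last $d_i+f_i$ places form a row. Replace $r$ by $r-d_i-f_i$ and $i$ by $i+1$.
\end{enumerate}
The output is $(\bd,\bff)$. In type $D$, let $\delta$ be the number of $t$-moves made, modulo $2$.
\end{Def}

\begin{Thm}\label{rowthm}
For a factor of rank $r$, the output is the $W_r$-type of $M$. The algorithm uses $O(r^6)$ elementary operations.
\end{Thm}
\begin{proof}
Let $(\bd,\bff)$ denote the true type, and consider the first round. All moves stay in the $W_r$-cell.

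After (1), the $W_k$-type is some $([a],[b])$, and $a\le d_1$ by Lemma \ref{res}(1). By Lemma \ref{detect} with $m=0$ and Lemma \ref{res}(2), this type has a $W_{d_1}$-fixed vector. So $a=d_1$.

After (3), the type for $W_{d_1}\times S_{[d_1+1,N]}$ is trivial. By Pieri's rule the $W_N$-type has the form $([a_1,a_2],[b])$, so raising applies. Lemma \ref{res}(1) gives $a_1\le d_1$ and $b\le f_1$. By Lemma \ref{detect} with $m=d_1$ and Lemma \ref{res}(2), this type has an $S_{d_1+f_1}$-fixed vector. Hence $a_1+b=d_1+f_1$, and (4) returns $f_1$.

The shape on $[1,r]$ now has first part at least $d_1+f_1$, so (5) is possible. After (5), the type on the remaining places is obtained from $(\bd,\bff)$ by removing horizontal strips of total size $d_1+f_1$. It is therefore $([d_2,d_3,\dots],[f_2,f_3,\dots])$, and induction applies.

In round $i$ both $k$ and $N$ are at most $2(d_i+f_i)$. So there are $O(r^2)$ steps in all, each of cost $O(r^4)$.
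\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{res}, $\sigma(M)$ is the tensor product of the types of $M$ for the factors. For a factor of type $A$ we take $\nu$ to be the shape on $[1,r]$. For the other factors, Theorem \ref{rowthm} gives the $W_r$-type. In type $D$, the $W'_r$-type $\sigma$ is a constituent of it.

By Propositions \ref{joseph} and \ref{jind}, the Springer representation of the orbit is labelled by the sum in the theorem. The formula for $\bp$ is the symbol rule of \cite[\S10.1]{CM}. Indeed, that rule does not distinguish a pair $(a,a)$ of parts from $(a-1,a+1)$. This proves (1), (2) and the bound.

For (3), a very even orbit has $\bd=\bff$. By Proposition \ref{jind}, the same then holds for every factor. Consider a factor $D_r$ with output $(\bd,\bd)$. The two constituents of $\pi_{(\bd,\bd)}|_{W'_r}$ restrict to $S_r$ as the plethysms $h_2[s_\bd]$ and $e_2[s_\bd]$. Each of $s_{2\bd}$ and $s_{\bd\cup\bd}$ occurs once in $s_\bd^2$. The first is the highest term, and it lies in $h_2[s_\bd]$. By transposition, the second lies in $h_2[s_\bd]$ exactly when $|\bd|=r/2$ is even.

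The final element of the algorithm is $t^\delta y$, with $y$ in the $W'_r$-cell of $M$. It has disjoint rows of lengths $2d_1,2d_2,\dots$. So the $t^\delta$-conjugate of $\sigma$ contains $\pi_{2\bd}$. Hence $\sigma$ is $j$-induced from $S_r$ if $\delta+r/2$ is even, and from $tS_rt$ otherwise.

Replace $e_1$ by $-e_1$ in the factors of the latter kind. By transitivity, the Springer representation is $j$-induced from the group permuting all the resulting vectors. This group is $W'_n$-conjugate to the standard $S_n$ exactly when the number of minus signs is even. That number is congruent to $q+\sum(\delta+r/2)$.
\end{proof}

\section{The associated varieties}\label{sec:av}

Let $G$ be one of the groups in Theorem \ref{main2}. Write $\g=\mathfrak k\oplus\fs$ for the Cartan decomposition and $K$ for the complexified maximal compact subgroup. The natural module is graded, $H=H_+\oplus H_-$, and $\fs$ consists of the odd elements of $\g$. By \cite[Theorem 8.4]{V91}, the components of $V(M)$ are closures of $K$-orbits in $\cO_\bp\cap\fs$.

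For nilpotent $\xi\in\fs$ and $m\ge1$, let $h_m(\xi)$ be the graded dimension of
\[
H/(\im\xi+\ker\xi^{m-1}).
\]
This pair counts the Jordan chains of length at least $m$ by the sign of their generator. The sequence $(h_m(\xi))_m$ is equivalent to the signed Young diagram of $\xi$. For a pair $h$, let $\bar h$ be the reversed pair. Let $\bp^*$ be the transpose of $\bp$.

\subsection{Cohomological induction}
Let $F$ be a graded space of dimension $(a,b)$, and put $H'=F\oplus H\oplus F^*$. This is the natural module of a group $G'$ in the same family as $G$. The stabilizer of $F^*$ is a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\fu$, with Levi subgroup $\mathrm U(a,b)\times G$.

Let $\chi$ be a character of $\mathrm U(a,b)$ for which $\chi\otimes M$ is in the good range. The cohomologically induced module $M'$ is irreducible, and its parameter is that of $\chi\otimes M$ with the usual $\rho$-shift \cite[Chapters VIII and XI]{KV}. We normalize the induction so that the localization of $M'$ is supported over the closed $K'$-orbit of $\mathfrak q$. Then we have the well-known formula
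\begin{equation}\label{sat}
V(M')=K'\cdot\bigl(V(M)+\fu\cap\fs'\bigr);
\end{equation}
compare \cite[Appendix B]{AIMV}.

We recall the reason. The localization of $M'$ is the direct image of the equivariant extension of that of $\chi\otimes M$, under the closed embedding of $K'\times_{K'\cap Q}Q/B$ in the flag variety \cite{HMSW}. Over $Q/B$, its characteristic variety consists of the covectors in $\fs'$ whose restriction to $Q/B$ is characteristic for $M$. The associated variety is the moment map image of the characteristic variety \cite{BoB}. This gives \eqref{sat}.

\begin{Lem}\label{linear}
Let $\xi\in\fs$ have Jordan type $\bp$, and let $a+b=p^*_m$. Let $\bp'$ be obtained by adding $2$ to the parts of $\bp$ that are at least $m$. Then $\xi+\fu\cap\fs'$ contains an element of type $\bp'$ if and only if $(b,a)=h_m(\xi)$. Every such element $\xi'$ satisfies $h_{j+2}(\xi')=\overline{h_j(\xi)}$ for $j\ge m$.
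\end{Lem}
\begin{proof}
An element of $\xi+\fu\cap\fs'$ has the form
\[
\xi'(f,v,f^*)=(0,\ Af+\xi v,\ Bf-A^*v),
\]
where $A:F\to H$ is an arbitrary odd map. Put $\psi(f,v,f^*)=Af+\xi v$. Then $(\xi')^{j+2}=-\psi^*\xi^j\psi$ for $j\ge0$.

If $\xi'$ has type $\bp'$, then $(\xi')^{m+1}$ and $\xi^{m-1}$ have the same rank. So $\im\psi+\ker\xi^{m-1}=H$. Thus $A$ maps $F$ onto $H/(\im\xi+\ker\xi^{m-1})$. The dimensions agree, so $(b,a)=h_m(\xi)$.

Taking orthogonal complements, we see that $\psi^*$ is injective on $\im\xi^{m-1}$. So for $j\ge m-1$ the map $\psi$ induces an odd isomorphism
\[
H'/\ker(\xi')^{j+2}\cong H/\ker\xi^j.
\]
The graded dimensions of $H/\ker\xi^{j-1}$ and $H/\ker\xi^j$ determine $h_j(\xi)$. This proves the last assertion.

Conversely, suppose that $(b,a)=h_m(\xi)$. A normal $\mathfrak{sl}_2$-triple gives a graded orthogonal decomposition $H=H_1\oplus H_2$, where $H_1$ is the sum of the chains of length at least $m$. Take $B=0$, and let $A$ map $F$ onto a graded complement of $\xi H_1$ in $H_1$. On $F\oplus H_1\oplus F^*$, the rank of $(\xi')^{j+2}$ is that of $\xi^j|_{H_1}$ for all $j\ge0$. So $\xi'$ has type $\bp'$.
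\end{proof}

\subsection{The test for a signed diagram}
Let $k\le p_1$, and let $h_1,\dots,h_k$ be pairs of nonnegative integers with sums $p^*_1,\dots,p^*_k$. Put $M_0=M$. Obtain $M_m$ from $M_{m-1}$ by the induction above, with $(a,b)=\bar h_m$ for odd $m$ and $(a,b)=h_m$ for even $m$. Let $\bp^{(m)}$ have parts $p_i+2\min(p_i,m)$.

If $k=p_1$ and the $h_m$ come from a signed diagram $Y$, we put $M_Y=M_k$. In that case $\bp^{(k)}=[3p_1,3p_2,\dots]$.

\begin{Thm}\label{av}
There is $\xi\in V(M)\cap\cO_\bp$ with $h_m(\xi)=h_m$ for all $m\le k$ if and only if $V(\Ann M_k)$ has partition $\bp^{(k)}$.
\end{Thm}
\begin{proof}
Put $\cO^{(0)}=\cO_\bp$. Let $\cO^{(m)}$ be the orbit induced from $\cO^{(m-1)}$ through the $m$-th parabolic subalgebra. It has partition $\bp^{(m)}$ by \cite[\S7.3]{CM}. By \eqref{sat}, $V(M_m)$ lies in its closure. So the second condition says that $V(M_k)$ meets $\cO^{(k)}$.

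Induction of orbits preserves codimension. Hence $\zeta+\fu$, with $\zeta\in V(M_{m-1})$, can meet $\cO^{(m)}$ only if $\zeta\in\cO^{(m-1)}$. By \eqref{sat}, the second condition is therefore equivalent to the existence of elements $\xi_m\in\cO^{(m)}$, for $0\le m\le k$, with $\xi_0\in V(M)$ and with $\xi_m$ conjugate under $K'$ to an element of $\xi_{m-1}+\fu\cap\fs'$.

The parts of $\bp^{(m-1)}$ that grow at stage $m$ are exactly those of size at least $3m-2$. Given $\xi_0,\dots,\xi_{m-1}$, Lemma \ref{linear} shows that $h_{3m-2}(\xi_{m-1})$ is $h_m(\xi_0)$ reversed $m-1$ times. By the same lemma, $\xi_m$ exists if and only if $h_m(\xi_0)=h_m$.
\end{proof}

The case $k=p_1$ is the first assertion of Theorem \ref{main2}. For the second, build the sequence $h_1,h_2,\dots$ one term at a time, keeping only the initial segments that pass the test. Every segment kept extends to a diagram that occurs. There are $O(n)$ terms and $O(n)$ choices for each, which gives the stated bound.

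\end{document}
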